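\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\s}{\mathfrak s}
\newcommand{\dd}{\mathfrak d}
\newcommand{\wt}{\widetilde}
\newcommand{\QHS}{\mathbb QHS^3}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Var}{Var}

\title[Seiberg--Witten invariants of abelian covers]{Seiberg--Witten invariants of abelian covers of negative definite plumbed 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodn\'ar and N\'emethi proved that the normalized Seiberg--Witten invariants of certain surgery manifolds are additive with respect to the universal abelian cover, and asked how far this property extends. We compute its defect for every negative definite plumbed 3--manifold whose universal abelian cover is a rational homology sphere. Under the semigroup condition the defect vanishes outside one explicit family. This decides the Seiberg--Witten Invariant Conjecture for universal abelian covers of splice quotients: it can fail, even for the cover of a rational singularity. We also treat branched abelian covers. In particular, we prove the conjecture for all cyclic covers of rational singularities with rational homology sphere link, including the suspensions of reducible plane curves.
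\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $M$ be a rational homology sphere ($\QHS$) given by a negative definite plumbing graph. Suppose that its universal abelian cover (UAC) $\Sigma$ is a $\QHS$ too. Following Bodn\'ar and N\'emethi \cite{BoN}, we say that $M$ has the \emph{covering additivity property} (CAP) if its normalized Seiberg--Witten invariants add up to the canonical one of $\Sigma$. Their main theorem establishes CAP for $S^3_{-p/q}(K)$, where $K$ is a connected sum of algebraic knots. They also note that it holds for Seifert manifolds, exhibit a graph for which it fails, and ask for its exact range of validity. We answer this question with a formula for the difference of the two sides.

The question is tied to the Seiberg--Witten Invariant Conjecture (SWIC) of N\'emethi and Nicolaescu \cite{NN1}, which predicts the geometric genus of a normal surface singularity from its link. The SWIC fails for some superisolated singularities \cite{LMN}. It holds for splice quotients \cite{NO1,NO2,BrN}, for Newton non-degenerate hypersurfaces \cite{Sig}, and for $z^n+f(x,y)$ with $f$ irreducible \cite{NN3}. As far as we know, it was open for general UACs of splice quotients, which are complete intersections of splice type, and for general suspensions of reducible curves. We settle both cases when the link is a $\QHS$.

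The closest precursor of our method is \cite{NN3}. There the failure of additivity under certain splicings and cyclic covers is measured by an invariant of an Alexander polynomial, which vanishes in the presence of an alternating property. Our numbers $\iota_v$ play a similar role. As in \cite{BoN}, we cut the graph at vertices and compare series on the two sides of the cover. We use the surgery formula of \cite{BrN} in the form given in \cite{LNN}. The shape of the graphs whose UAC is a $\QHS$ was found by Pedersen \cite{Ped}; we rederive what we need.

\subsection{Notations and main results}\label{ss:not}

Let $G$ be a connected negative definite plumbing tree of spheres, with vertex set $\V$ and plumbed 3--manifold $M$. Its lattice $L$ has basis $\{E_v\}$. The dual lattice $L'$ has basis $\{E_v^*\}$, where $(E_v^*,E_s)=-\delta_{vs}$. The group $H=L'/L=H_1(M)$ has order $\det G$, the determinant of the negative of the intersection matrix. Let $r_h\in L'$ be the representative of $h\in H$ with all $E_v$--coefficients in $[0,1)$, and let $k_G$ be the canonical class. For $l'\in L'$ put
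\[
\s_{l'}(G)=\mathfrak{sw}_{[l']}(M)-\frac{(k_G+2l',k_G+2l')+\#\V}{8},\qquad \s_h(M)=\s_{r_h}(G).
\]
Here $\mathfrak{sw}_{[l']}$ is the Seiberg--Witten invariant of the restriction to $M$ of the spin$^c$ structure with Chern class $k_G+2l'$. Its sign is that of \cite{BoN}, opposite to that of \cite{BrN,LNN,N}. If $\Sigma$ is a $\QHS$, the \emph{defect} of $M$ is
\[
\dd(M)=\sum_{h\in H}\s_h(M)-\s_0(\Sigma).
\]
Thus CAP means $\dd(M)=0$.

Regard $G$ as the graph of a resolution, and normalize this resolution in the UAC. Some curve $E_o$ has irreducible preimage (Lemma \ref{l:tree}). We take $o$ as the root of $G$. We write $\bar v$ for the parent of $v$, $\ch(v)$ for its set of children, and $G_v$ for the subtree formed by $v$ and its descendants. Set
\[
a_v=\det G_v,\qquad \alpha_v=\prod_{i\in\ch(v)}a_i,\qquad \ell_v=\det(G\setminus v).
\]
Let $d_v$ be the degree over $E_v$ of a component of its preimage. For $v\ne o$, let $n_v$ be the number of components over $E_v$ which meet a given component over $E_{\bar v}$, and put
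\[
e_v=d_{\bar v}/n_v,\qquad b_v=a_v/e_v .
\]
Lemma \ref{l:uac} computes these integers by greatest common divisors. The cover of $E_o$ is either cyclic or has group $(\Z/2)^2$. In the second case we say that the cover is of \emph{Klein type}. This happens exactly when three of the numbers $a_i$, $i\in\ch(o)$, are even.

For $v\neq o$ we compute series $\wt P_v$ and polynomials $\wt u_{v,r}$, starting from the leaves, by
\begin{equation}\label{e:rec}
\begin{split}
\wt P_v(t)&=\frac1{1-t^{\alpha_v/d_v}}\prod_{i\in\ch(v)}\ \sum_{r=0}^{b_i-1}t^{r\alpha_v/a_i}\,\wt u_{i,r}(t^{\alpha_v/d_v})^{n_i},\\
(1-t^{b_v})\wt P_v(t)&=\sum_{r=0}^{b_v-1}t^r\,\wt u_{v,r}(t^{b_v}).
\end{split}
\end{equation}
Write $\wt P_v=\sum_{j\ge0}c_jt^j$. We will see that $c_j=1$ for large $j$. Define
\begin{equation}\label{e:iota}
\iota_v=\sum_{\substack{j<j'\\ j\equiv j'\ (\mathrm{mod}\ b_v)}}c_j(1-c_{j'})-\sum_j\frac{c_j(c_j-1)}2 .
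\end{equation}
Finally, put $\varepsilon=0$ unless the cover is of Klein type, in which case
\[
\varepsilon=\frac18\Big(\prod_{i\in\ch(o)}\ \sum_{r=0}^{b_i-1}\wt u_{i,r}(-1)^{n_i}-\prod_{i\in\ch(o)}b_i\Big).
\]

\begin{theorem}\label{t:main}
Let $M$ be any negative definite plumbed $\QHS$ whose UAC is a $\QHS$. Then
\[
\dd(M)=\sum_{v\ne o}\frac{\ell_{\bar v}}{a_ve_v}\Big(1-\frac1{n_v}\Big)\iota_v\ -\ \varepsilon .
\]
In particular, CAP holds if and only if the right hand side vanishes.
\end{theorem}

Only children of nodes (vertices of valency at least three) contribute to the sum. For such a child $v$, the \emph{semigroup condition} of Neumann and Wahl \cite{NW1} asks that $a_v$ lie in a numerical semigroup $S_v$, recalled in \S\ref{ss:semi}. It holds for all graphs of splice quotients.

\begin{theorem}\label{t:semi}
In the situation of Theorem \ref{t:main}, assume that $a_v\in S_v$ for every child $v$ of a node.

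(a) If the cover is not of Klein type, then CAP holds.

(b) If it is of Klein type, number the children of $o$ so that $a_1,a_2,a_3$ are even. Then
\[
\dd(M)=-8\,(b_1\iota_2\iota_3+\iota_1b_2\iota_3+\iota_1\iota_2b_3+8\iota_1\iota_2\iota_3)\prod_{i>3}a_i .
\]
Here, for $i\le3$, we have $b_i=a_i/2$ and $\iota_i\ge0$, and $\iota_i=0$ if and only if $a_i/2\in S_i$.

Consequently, if $Y$ is the UAC of a splice quotient and its link $\Sigma$ is a $\QHS$, then $p_g(Y)\le\s_0(\Sigma)$. The inequality is strict exactly when the cover is of Klein type and $a_i/2\notin S_i$ for at least two indices $i\le 3$.
\end{theorem}

The exceptional case does occur, see Example \ref{x:klein}. We also prove additivity for abelian covers which are not universal and may be branched (Theorem \ref{t:add}). It has the following consequence.

\begin{theorem}\label{t:swic}
Let $Y\to X$ be a finite abelian cover of normal surface germs. Assume either that $X$ is rational, or that $X$ is a splice quotient and the cover is branched at most along end curves, one for each end. If the link of $Y$ is a $\QHS$ and the cover is not of Klein type, then the SWIC holds for $Y$.

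A cyclic cover is never of Klein type. In particular, the SWIC holds for every isolated singularity $z^n+f(x,y)=0$ with $\QHS$ link.
\end{theorem}

Throughout, the link of the cover is assumed to be a $\QHS$, since this is the setting in which $\s_0$ is defined.

\section{Preliminaries}

\subsection{Connection with singularity theory}\label{ss:sing}

A singularity $X$ with $\QHS$ link $M$ satisfies the SWIC if $p_g(X)=\s_0(M)$.

Let $\wt X$ be a good resolution with graph $G$. An \emph{end curve} for an end vertex $v$ is a transversal disc $C$ on $E_v$ such that a multiple of $C+E_v^*$ is a principal divisor. If every end has an end curve, then $X$ is a \emph{splice quotient} \cite{NW3}. In that case $G$ satisfies the semigroup and congruence conditions, which together are equivalent to Okuma's \emph{monomial condition} \cite{NW1,O}:

\smallskip
(MC) \emph{For each node $u$ and each component $B$ of $G\setminus u$ there are integers $m_s\ge0$, indexed by the ends of $G$ in $B$, such that $\sum m_sE_s^*-E_u^*$ is an effective integral cycle supported on $B$.}
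\smallskip

On any good resolution of a rational singularity, every transversal disc on an end is an end curve.

For $l'\in L'$, let $\mathcal O(l')$ be the natural line bundle. It is the unique line bundle of Chern class $l'$ which has a power given by an integral exceptional cycle. By \cite[Cor.~2.2.4]{BrN}, for a splice quotient
\begin{equation}\label{e:BN}
h^1(\wt X,\mathcal O(-l'))=\s_{l'}(G)\quad\text{if all $E_v$--coefficients of $l'$ are $<1$.}
\end{equation}
In particular, $\s_0$ vanishes for a string.

\subsection{The series of a rooted graph}

We now allow $G$ to carry arrowheads. An arrowhead $w$ is a child of the vertex $\bar w$ supporting it. It represents a transversal disc $E_w$ and has an integral weight $k_w\ge1$. The discs are disjoint. Let $\V^+$ be the set of vertices and arrowheads, and fix a root $o\in\V$.

A $\Q$--divisor $y=\sum_{s\in\V^+}y_sE_s$ is \emph{admissible} if $(y,E_s)\in\Z$ for all vertices $s$ and $k_wy_w\in\Z$ for all arrowheads $w$. For $v\in\V^+$, consider the free abelian group with a generator $f_s$ for each vertex of $G_v$ and a generator $g_w$ for each arrowhead of $G_v$. For admissible $y$ set
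\[
\nu_v(y)=-\sum_{s}(y,E_s)f_s+\sum_wk_wy_wg_w .
\]
Let $\Lambda_v$ be the quotient of this group by the elements $\nu_v(E_s)$, where $s$ runs over the vertices and arrowheads of $G_v\setminus v$. Put $\mu_v=\nu_v(E_v)$, and put $f_v=0$ if $v$ is an arrowhead. If the coefficients of $y$ on $G_v$ and at $\bar v$ are integers, then in $\Lambda_v$
\begin{equation}\label{e:int}
\nu_v(y)=y_v\mu_v-y_{\bar v}f_v\qquad(\text{with }y_{\bar o}=0).
\end{equation}

Without arrowheads, $\Lambda_v=L'(G_v)/L(G_v\setminus v)$, and $f_s$ is the class of the dual basis element of $s$ in $G_v$. An arrowhead adjoins an element $g_w$ with $k_wg_w=f_{\bar w}$. Hence $\Lambda_v$ has rank one. It has a degree homomorphism to $\Q$ with $\deg\mu_v=1$, which is positive on the generators. For a vertex $v$,
\begin{equation}\label{e:amalg}
\Lambda_v=\Big(\Z f_v\oplus\bigoplus_{i\in\ch(v)}\Lambda_i\Big)\Big/(\mu_i=f_v),\qquad \nu_v(y)=\sum_i\nu_i(y)-(y,E_v)f_v .
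\end{equation}

We work with series $F=\sum_{\nu\in\Lambda_v}F[\nu]t^\nu$ whose degrees are bounded below. For an arrowhead put $P_w=1/(1-t^{g_w})$. For a vertex put
\[
P_v=\frac{\prod_{i\in\ch(v)}W_i}{1-t^{f_v}},\qquad Z_v=\frac{P_v}{1-t^{f_v}},\qquad\text{where } W_i=(1-t^{\mu_i})P_i .
\]
By \eqref{e:amalg}, for $\nu_i\in\Lambda_i$ and $m\in\Z$,
\begin{equation}\label{e:coef}
P_v\Big[\sum_i\nu_i+mf_v\Big]=[z^m]\ \frac{\prod_i\sum_jW_i[\nu_i+j\mu_i]z^j}{1-z}.
\end{equation}
Here $[z^m]$ extracts a coefficient. The same formula holds for $Z_v$, with denominator $(1-z)^2$.

A \emph{quasipolynomial} is a function which is polynomial on each coset of some subgroup of finite index. If the coefficients of $F$ agree with a quasipolynomial in large degrees, we denote this quasipolynomial by $F^\infty$.

\begin{lemma}\label{l:master}
(a) $P_v[\nu]=1$ if $\deg\nu$ is large.

(b) Let $y$ be admissible, with $0\le y_w<1$ for all arrowheads. Let $l'\in L'$ have the same intersection numbers with the exceptional curves as $y$. Then
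\[
\s_{l'}(G)=\sum_{v\in\V}\Big(\frac{t^{\mu_v}Z_v}{1-t^{\mu_v}}\Big)^{\infty}(\nu_v(y)).
\]
\end{lemma}

\begin{proof}
(a) This is clear for arrowheads. If it holds for a child $i$, then $W_i$ has finite support, and its coefficients add up to $1$ on each coset of $\Z\mu_i$. Now use \eqref{e:coef} and the finiteness of $\Lambda_v/\Z f_v$.

(b) First suppose that there are no arrowheads. Let $\delta_v$ be the valency of $v$, and let $z^G(l')$ be the Taylor coefficients of $\prod_v(1-\mathbf t^{E_v^*})^{\delta_v-2}$. Put
\[
Q^G(l')=\sum_{l\in L,\ l\not\ge0}z^G(l'+l),\qquad Q^G_o(l')=\sum_{l\in L,\ l_o<0}z^G(l'+l).
\]
If all the numbers $-(l',E_v)$ are large, then by \cite{N} and \cite[\S3.2]{LNN}, respectively,
\[
Q^G(l')=\s_{l'}(G),\qquad Q^G(l')=Q^G_o(l')+\sum_{i\in\ch(o)}Q^{G_i}(l'|_{G_i}).
\]
Here $l'|_{G_i}\in L'(G_i)$ is the cohomological restriction. The product associated with $G_v$ maps to $Z_v$ under $L'(G_v)\to\Lambda_v$. Therefore
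\[
Q_v^{G_v}(l'|_{G_v})=\sum_{j\ge1}Z_v[\nu_v(l')-j\mu_v].
\]
By iteration, the formula holds on a translate of a full-dimensional cone. Both of its sides are quasipolynomials on $L'$, so it holds everywhere.

Adding the arrowheads multiplies $Z_v$ by $\prod_w(1+t^{g_w}+\dots+t^{(k_w-1)g_w})$. The exponents of this product represent the cosets of the old group $\Lambda_v$ in the new one. Moreover, $\nu_v(y)=\nu_v(l')+\sum k_wy_wg_w$ with $0\le k_wy_w<k_w$. So no term of the formula changes.
\end{proof}

\subsection{The plumbing graph of an abelian cover}

Let $X$ have $\QHS$ link. Let $Y\to X$ be a finite cover of normal germs with abelian Galois group $A$, and assume that the link of $Y$ is a $\QHS$. Choose an embedded good resolution $\wt X$ of the branch curve, and record its strict transform by arrowheads on $G$. Let $\gamma_s\in A$ be the monodromy around $E_s$, and let $k_s$ be its order ($s\in\V^+$). This defines the weights of the arrowheads.

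Let $\D$ be the group of those $\Q$--divisors $y$ for which $\gamma_s\mapsto e^{2\pi iy_s}$ defines a character of $A$. They are admissible, and $\D/\Z^{\V^+}=\widehat A$. Let $y_\chi\in\D$ be the representative of $\chi\in\widehat A$ with coefficients in $[0,1)$. Let $l'_\chi\in L'$ have the same intersection numbers as $y_\chi$. For the UAC we have $\D=L'$ and $\{l'_\chi\}_\chi=\{r_h\}_h$.

Let $\overline Y$ be the normalization of $\wt X$ in $Y$, and let $\wt Y$ be the minimal resolution of its cyclic quotient singularities. Write $c:\wt Y\to\wt X$ for the natural map and $\Gamma$ for the graph of $\wt Y$. It is a tree of rational curves, with arrowheads of weight $1$ over those of $G$.

Let $A_v$ be the stabilizer of a component of the preimage of $E_v$ in $\overline Y$. It is generated by $\gamma_v$ and the $\gamma_s$ with $s$ adjacent to $v$. Define $d_v$, $n_v$, $e_v$ and Klein type as in \S\ref{ss:not}.

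\begin{lemma}\label{l:tree}
There is a vertex $o$ with $A_o=A$. With $o$ as root, the following hold.

(a) For $v\ne o$, we have $A_v=\langle\gamma_v,\gamma_{\bar v}\rangle$, and this group contains $\gamma_s$ for all $s$ in $G_v$. Moreover, $n_v=[A_{\bar v}:A_v]$ and $e_v=|A_v|/k_{\bar v}$.

(b) Let $v$ be a vertex with $d_v>1$. If $v\neq o$, then one child $i$ has $(n_i,e_i)=(1,d_v)$. If $v=o$, then either two children have $(n_i,e_i)=(1,d_o)$, or $d_o=4$ and three children have $(n_i,e_i)=(2,2)$; the latter is the Klein type. In all cases the remaining children have $(n_i,e_i)=(d_v,1)$.
\end{lemma}

\begin{proof}
The group $A$ acts without inversions on the dual tree of the exceptional curves of $\overline Y$. Hence it fixes a vertex, whose image we call $o$.

Paths in $G$ can be lifted, so the projection preserves the distance from the root. Thus a component over $E_v$ has only one point over $E_v\cap E_{\bar v}$, and $A_v$ is the stabilizer $\langle\gamma_v,\gamma_{\bar v}\rangle$ of this point. It follows that $A_v\subset A_{\bar v}$. Together with $d_v=|A_v|/k_v$ for vertices, this gives (a).

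The group $A_v/\langle\gamma_v\rangle$ acts faithfully on a rational curve, and $e_i$ is the ramification index of the quotient map over $E_v\cap E_i$. A non-trivial finite abelian subgroup of $PGL_2(\mathbb C)$ is either cyclic, with two totally ramified points, or $(\Z/2)^2$, with three branch points of index $2$. For $v\ne o$ the point towards the parent is totally ramified. This gives (b).
\end{proof}

We root $\Gamma$ at the vertex $\tilde o$ over $o$. For $v\in\V^+$ we choose a component $\tilde v$ over $v$; all choices are conjugate under $A$. For $v\ne o$, let $s_0,\dots,s_m=\tilde v$ be the chain of $\Gamma$ leading from the component over $\bar v$ to $\tilde v$. Let $\ord_j(y)$ be the coefficient of $s_j$ in $c^*y$.

The cover is toric over $E_{\bar v}\cap E_v$, and its lattice of monomials is
\[
\D_v=\{(y_{\bar v},y_v):y\in\D\}.
\]
This lattice contains $\Z^2$ with index $|A_v|$. We use three standard consequences:
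\begin{itemize}
\item $c^*y$ is integral for $y\in\D$;
\item each pair $(\ord_{j-1},\ord_j)$ maps $\D_v$ isomorphically onto $\Z^2$;
\item the forms $\ord_0=k_{\bar v}y_{\bar v},\ \ord_1,\dots,\ \ord_m=k_vy_v$ follow each other in this order in the dual quadrant.
\end{itemize}
Each of $s_1,\dots,s_{m-1}$ has one child and is orthogonal to every $c^*y$. So for $1\le j\le m$, \eqref{e:amalg} identifies $\Lambda_{s_j}$, $P_{s_j}$, $\nu_{s_j}(c^*y)$ with $\Lambda_{\tilde v}$, $P_{\tilde v}$, $\nu_{\tilde v}(c^*y)$.

Define the \emph{transfer} by $\tau f_s=d_s\sum f_{\tilde s}$ and $\tau g_w=\sum g_{\tilde w}$. The sums run over the components over $s$, respectively $w$, which lie in $\Gamma_{\tilde v}$.

\begin{lemma}\label{l:transfer}
(a) The transfer is a homomorphism $\tau:\Lambda_v\to\Lambda_{\tilde v}$, and $\tau\nu_v(y)=\nu_{\tilde v}(c^*y)$ for admissible $y$.

(b) If $v\ne o$ and $y\in\D$, then $\nu_v(y)$ depends only on the image of $y$ in $\D_v$. For $1\le j\le m$,
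\[
\tau\nu_v(y)=\ord_j(y)\,\mu_{s_j}-\ord_{j-1}(y)\,f_{s_j}.
\]

(c) For $v\neq o$, we have $(0,1/e_v)\in\D_v$. The element $\phi_v:=\nu_v(0,1/e_v)$ satisfies $e_v\phi_v=\mu_v$ and $\tau\phi_v=\mu_{s_1}$.
\end{lemma}

\begin{proof}
(a) By the projection formula, $\tau\nu_v(y)=\nu_{\tilde v}(c^*y)$ holds already in the free groups. For $s$ in $G_v\setminus v$, the integral divisor $c^*E_s$ contains neither $\tilde v$ nor its parent. By \eqref{e:int}, $\tau$ respects the relations.

(b) Suppose that $y_{\bar v}=y_v=0$. By Lemma \ref{l:tree}(a), $y$ is integral on $G_v$, so $\nu_v(y)=0$ by \eqref{e:int}. The displayed formula is \eqref{e:int} for $c^*y$.

(c) The group $A_v/\langle\gamma_{\bar v}\rangle$ is cyclic of order $e_v$, generated by $\gamma_v$. Hence $(0,1/e_v)$ generates the kernel of $\ord_0$ in $\D_v$, and $\ord_1$ takes the value $1$ on it. Apply (b).
\end{proof}

For $v\neq o$ we define series on $\Lambda_v$ by
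\[
\wt P_v[\nu]=P_{\tilde v}[\tau\nu],\qquad U_v=(1-t^{\phi_v})P_v,\qquad \wt U_v=(1-t^{\phi_v})\wt P_v .
\]
By Lemma \ref{l:master}(a), $\wt P_v[\nu]=1$ in large degrees. So $U_v$ and $\wt U_v$ have finite support, and their coefficients add up to $1$ on each coset of $\Z\phi_v$. For an arrowhead, $\wt P_w=P_w$. We will see that for the UAC this $\wt P_v$ is the series of \eqref{e:rec}.

\begin{lemma}\label{l:uac}
For the UAC and $v\ne o$, there is an isomorphism $\Lambda_v\cong\Z$ under which $\mu_v=a_v$, $f_v=\alpha_v$ and $\phi_v=b_v$. Moreover, $\gcd(a_v,\alpha_v)=1$. Starting from $|A_o|=|H|$, one has $|A_i|=|A_{\bar i}|/n_i$, $n_i=d_{\bar i}/e_i$, and
\begin{align*}
d_o&=\alpha_o/\lcm_{i\in\ch(o)}a_i,& e_i&=\gcd\big(a_i,\ \lcm_{j\in\ch(o)\setminus i}a_j\big)&&(i\in\ch(o)),\\
d_v&=\gcd(|A_v|,\alpha_v),& e_i&=\gcd(|A_v|,a_i)&&(i\in\ch(v),\ v\ne o).
\end{align*}
\end{lemma}

\begin{proof}
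A character of $\Lambda_v/\langle\mu_v,f_v\rangle$ extends, trivially outside $G_v$, to a character of $H$. The extension is trivial on $\gamma_o$ and on the $\gamma_s$ of the neighbours of $o$. These generate $H$, so the character is trivial.

Thus $f_v$ generates the discriminant group $\Lambda_v/\Z\mu_v$ of $G_v$, which has order $a_v$. Its self-linking is $-\alpha_v/a_v$, and the linking form is non-degenerate. Hence $\gcd(a_v,\alpha_v)=1$, and $a_v\deg:\Lambda_v\to\Z$ is onto. This map is bijective modulo $\mu_v$, so it is an isomorphism.

The group $\Lambda_v/\Z f_v=\bigoplus_i\Z/a_i$ is cyclic, so these $a_i$ are pairwise coprime. The inclusion $\Lambda_i\to\Lambda_v$ is multiplication by $\alpha_v/a_i$, and $A_v$ is the image of $\Lambda_v$ under $f_s\mapsto\gamma_s$. This gives the formulae for $v\ne o$. Those for $o$ follow from $H/\langle\gamma_o\rangle=(\bigoplus_i\Z/a_i)/\langle\sum_if_i\rangle$, where $f_i$ generates $\Z/a_i$.
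\end{proof}

\begin{remark}\label{r:conv}
Conversely, suppose that for some root $\gcd(a_v,\alpha_v)=1$ for all $v\ne o$. Then $\mu_v$ and $f_v$ generate $\Lambda_v$. Hence Lemma \ref{l:tree}(a) holds, the graph of the UAC is a tree, and the formulae above apply. The UAC is then a $\QHS$ exactly when the resulting numbers are as in Lemma \ref{l:tree}(b); compare \cite{Ped}.
\end{remark}

\section{Additivity and its defect}

\subsection{Proof of the main theorem}

The proof rests on three lemmas. The first two hold for every cover considered in \S2.3.

Let $K=\{\nu_o(y):y\in\D,\ y_o=0\}$. Choose $y^\circ\in\D$ with $y^\circ_o=1/k_o$, and put $\lambda=\nu_o(y^\circ)$. By Lemma \ref{l:transfer}(a) and \eqref{e:int}, $\tau K=0$ and $\tau\lambda=\mu_{\tilde o}$. As $K$ is a quotient of the character group of $A/\langle\gamma_o\rangle$, it is finite. Define a $K$--invariant series $R$ on $\Lambda_o$ by
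\[
R[\nu]=\sum_{\kappa\in K}Z_o[\nu+\kappa]-Z_{\tilde o}[\tau\nu].
\]

For a vertex $v$, let $\Phi_v\subset\Lambda_v$ be generated by $f_v$ and the $\phi_i$, $i\in\ch(v)$. Let $\omega\mapsto|\omega|$ be the multiple of the degree on $\Phi_v$ given by $|f_v|=d_v$ and $|\phi_i|=n_i$.

\begin{lemma}\label{l:local}
Let $\nu=\sum_{i\in\ch(v)}\nu_i+\omega$, with $\nu_i\in\Lambda_i$ and $\omega\in\Phi_v$. Put
\[
u_i(z)=\sum_jU_i[\nu_i+j\phi_i]z^j,\qquad \wt u_i(z)=\sum_j\wt U_i[\nu_i+j\phi_i]z^j .
\]
If $v\ne o$, then
\[
P_v[\nu]=[z^{|\omega|}]\,\frac{\prod_iu_i(z^{n_i})}{1-z},\qquad \wt P_v[\nu]=[z^{|\omega|}]\,\frac{\prod_i\wt u_i(z)^{n_i}}{1-z}.
\]
If $v=o$, then $K$ is the kernel of $|\cdot|$ on $\Phi_o$, it has order $d_o$, and
\[
R[\nu]=[z^{|\omega|}]\,\frac{\prod_iu_i(z^{n_i})-\prod_i\wt u_i(z)^{n_i}}{(1-z)^2}.
\]
\end{lemma}

For the next lemma put $B_o=t^\lambda R/(1-t^\lambda)$. For a vertex $v\ne o$ put
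\[
B_v=[A:A_v]\,(P_v-\wt P_v)\,\Theta_v,\qquad \Theta_v=\sum_{y\in\D_v,\ y_{\bar v}\ge0>y_v}t^{-\nu_v(y)} .
\]

\begin{lemma}\label{l:comp}
For every $x\in L'$,
\[
\sum_{\chi\in\widehat A}\s_{x+l'_\chi}(G)-\s_{c^*x}(\Gamma)=\sum_{v\in\V}B_v^\infty(\nu_v(x)).
\]
\end{lemma}

A quasipolynomial can be written uniquely as $\sum_\psi\psi\cdot\pi_\psi$, where the $\psi$ are characters of finite order and the $\pi_\psi$ are polynomials. We call $\pi_1$ its \emph{non-oscillating part}. For the UAC, define numbers $\beta_v$ and $\sigma_v$ by
\[
\beta_v=\Big(1-\frac1{n_v}\Big)\frac{\iota_v}{a_ve_v}\quad(v\neq o),\qquad \sigma_v=\sum_{i\in\ch(v)}\Big(\frac{\alpha_i^2}{a_i^2}\sigma_i+\beta_i\Big).
\]

\begin{lemma}\label{l:mean}
For the UAC, the non-oscillating part of $B_v^\infty$ is constant. It equals $|H|\alpha_v\sigma_v/a_v$ if $v\ne o$, and $\alpha_o\sigma_o-\varepsilon$ if $v=o$.
\end{lemma}

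\begin{proof}[Proof of Theorem \ref{t:main}]
For the UAC, the left hand side of Lemma \ref{l:comp} is a polynomial in $x\in L'$. Indeed, $c^*x$ is integral, and $\sum_h\mathfrak{sw}_{[x]+h}(M)$ does not depend on $x$. Its value at $0$ is $\dd(M)$.

Each $\nu_v:L'\to\Lambda_v$ is onto, so non-trivial characters pull back to non-trivial characters. Taking non-oscillating parts and using Lemma \ref{l:mean}, we get
\[
\dd(M)+\varepsilon=\alpha_o\sigma_o+\sum_{v\ne o}|H|\frac{\alpha_v}{a_v}\sigma_v .
\]

We have $\ell_v=-|H|(E_v^*,E_v^*)$ and $\ell_o=\alpha_o$. For $v\neq o$, the cycle $E_v^*$ is the orthogonal sum of the dual basis element of $v$ in $G_v$ and $(\alpha_v/a_v)E^*_{\bar v}$. Hence
\[
|H|\frac{\alpha_v}{a_v}=\ell_v-\frac{\alpha_v^2}{a_v^2}\,\ell_{\bar v}.
\]
Therefore, by the definition of $\sigma_v$,
\[
\dd(M)+\varepsilon=\sum_{v}\ell_v\sigma_v-\sum_{v\ne o}\ell_{\bar v}\frac{\alpha_v^2}{a_v^2}\sigma_v=\sum_{v\ne o}\ell_{\bar v}\beta_v . \qedhere
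\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:local}]
The vertex $\tilde v$ has $n_i$ conjugate branches over $G_i$. By Lemma \ref{l:transfer}(c), the series $W$ of such a branch has coefficient $\wt U_i[\nu_i+j\phi_i]$ at $\tau\nu_i+jf_{\tilde v}$. Also $\tau\omega=|\omega|f_{\tilde v}$. So \eqref{e:coef} for $\Gamma$ gives the formula for $\wt P_v[\nu]$, and the second term of the formula for $R[\nu]$.

On $G$ we have $W_i=U_i\cdot(1+t^{\phi_i}+\dots+t^{(e_i-1)\phi_i})$ and $\Lambda_v/\Phi_v=\bigoplus_i\Lambda_i/\Z\phi_i$. Hence $P_v$ and $Z_v$ are $\prod_iU_i$ times a series supported on $\Phi_v$, and only the terms $U_i[\nu_i+j\phi_i]$ contribute to their coefficients on $\nu+\Phi_v$.

Let $v\ne o$. By Lemma \ref{l:tree}(b), $\Phi_v$ is generated by one element $\phi$ with $|\phi|=1$, and $P_v=\prod_iU_i/(1-t^\phi)$. This gives the formula for $P_v[\nu]$.

Let $v=o$. Each element of $\Phi_o$ is uniquely $mf_o+\sum j_i\phi_i$ with $0\le j_i<e_i$. By Lemma \ref{l:tree}(b), the kernel of $|\cdot|$ has $d_o$ elements. For $y\in\D$ with $y_o=0$,
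\[
\nu_o(y)=\sum_ie_iy_i\phi_i-\Big(\sum_iy_i\Big)f_o
\]
lies in this kernel. It determines the $y_i$ modulo $\Z$, hence also the character of $A/\langle\gamma_o\rangle$ given by $y$. There are $d_o$ such characters, so $K$ is the whole kernel.

Summing over $K$ therefore amounts to substituting $t^{\omega}=z^{|\omega|}$ for $\omega\in\Phi_o$. This gives
\[
\sum_{\kappa\in K}Z_o[\nu+\kappa]=[z^{|\omega|}]\ \Omega(z)\prod_iu_i(z^{n_i}),\qquad \Omega(z)=\frac1{(1-z^{d_o})^2}\prod_i\frac{1-z^{d_o}}{1-z^{n_i}} .
\]
In the cyclic case $\Omega=(1-z)^{-2}$. In the Klein case $\Omega=(1+z^2)/(1-z^2)^2$, which is the even part of $(1-z)^{-2}$. There $|\omega|$ and all $n_i$ are even, so $\Omega$ may again be replaced by $(1-z)^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:comp}]
Apply Lemma \ref{l:master}(b) to the divisors $x+y_\chi$ on $G$ and to $c^*x$ on $\Gamma$. We group the terms according to the vertices of $G$.

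\emph{The root.} The divisors $y_\chi-jE_o$ with $j\ge1$ represent the elements of $\D$ with $y_o<0$, modulo integral divisors with $y_o=0$. Since $|K|=d_o$, their images under $\nu_o$ are the elements $-j\lambda+\kappa$ with $j\ge1$ and $\kappa\in K$, each occurring once. Since $\tau\lambda=\mu_{\tilde o}$, the terms of $o$ minus the term of $\tilde o$ give $B_o^\infty(\nu_o(x))$.

\emph{A vertex $v\ne o$.} By \eqref{e:int},
\[
\frac{t^{\mu_v}}{(1-t^{\mu_v})(1-t^{f_v})}=\sum_{y\in\Z^2,\ y_{\bar v}\ge0>y_v}t^{-\nu_v(y)} .
\]
The images of the $y_\chi$ in $\D_v$ run $[A:A_v]$ times through $\D_v\cap[0,1)^2$. So the terms of $v$ add up to $[A:A_v](P_v\Theta_v)^\infty(\nu_v(x))$.

In $\Gamma$ there are $[A:A_v]$ chains $s_1,\dots,s_m=\tilde v$. By Lemma \ref{l:transfer}(b), the term of $s_j$ is $(\wt P_v\Theta_{v,j})^\infty(\nu_v(x))$. Here $\Theta_{v,j}$ is the sum of $t^{-\nu_v(y)}$ over those $y\in\D_v$ with $\ord_{j-1}(y)\ge0>\ord_j(y)$. Because the forms $\ord_j$ are ordered in a quadrant, these $m$ regions partition the region $y_{\bar v}\ge0>y_v$. Thus $\sum_j\Theta_{v,j}=\Theta_v$, and the difference is $B_v^\infty(\nu_v(x))$.

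\emph{The remaining vertices of $\Gamma$} form the strings over the edges leading to arrowheads. The class $c^*x$ restricts to zero on such a string. By Lemma \ref{l:master}(b), the terms of the string add up to its invariant $\s_0$, which is zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mean}]
Identify $\Lambda_i$ with $\Z$ for $i\neq o$. Write $U_i=\sum_{r=0}^{b_i-1}t^ru_{i,r}(t^{b_i})$, and similarly for $\wt U_i$. Then $u_{i,r}(1)=\wt u_{i,r}(1)=1$, and Lemma \ref{l:local} shows that $\wt P_v$ satisfies \eqref{e:rec}.

For a polynomial $u$ with $u(1)=1$, put $\Var u=u''(1)+u'(1)-u'(1)^2$. This is the variance of the signed measure on $\Z_{\ge0}$ given by its coefficients. If $F_j$ are the coefficients of $u/(1-z)$, then
\[
\Var u=\sum_{j,j'\ge0}\big(F_{\min(j,j')}-F_jF_{j'}\big).
\]
Comparing with \eqref{e:iota}, we get
\begin{equation}\label{e:var}
\iota_i=\tfrac12\sum_r\Var\wt u_{i,r}.
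\end{equation}
Expanding $\log u(e^\eta)$ to second order gives
\begin{equation}\label{e:exp}
u(e^{\eta/n})^n=u(e^\eta)-\tfrac12\big(1-\tfrac1n\big)(\Var u)\,\eta^2+O(\eta^3).
\end{equation}

Fix a vertex $v$. Substitute $t^\nu=\exp(\xi\deg\nu/\deg f_v)$ and $z=e^{\xi/d_v}$. For $i\in\ch(v)$ put
\[
V_i=\sum_re^{r\xi/a_i}u_{i,r}(z^{n_i}),\qquad \wt V_i=\sum_re^{r\xi/a_i}\wt u_{i,r}(z)^{n_i}.
\]
Both equal $b_i$ at $\xi=0$. We claim that
\begin{equation}\label{e:ratio}
\prod_{i\in\ch(v)}\wt V_i/V_i=1-\sigma_v\xi^2+O(\xi^3).
\end{equation}
For $v\ne o$ the left hand side is $\wt P_v/P_v$, by Lemma \ref{l:local}. So, by induction from the leaves,
\[
\wt U_i(e^{\xi/a_i})/U_i(e^{\xi/a_i})=1-\sigma_i(\alpha_i/a_i)^2\xi^2+O(\xi^3).
\]
We have $V_i=U_i(e^{\xi/a_i})$. By \eqref{e:var} and by \eqref{e:exp} with $\eta=\xi/e_i$,
\[
\wt V_i=\wt U_i(e^{\xi/a_i})-b_i\beta_i\xi^2+O(\xi^3).
\]
These three formulae prove \eqref{e:ratio}.

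If a rational function $B(t)$ with poles at roots of unity has at most a simple pole at $1$, then the non-oscillating part of $B^\infty$ is $\lim_{t\to1}(1-t)B(t)$.

Let $v\ne o$. Since $P_v\sim1/(1-t)$ at $t=1$, \eqref{e:ratio} gives
\[
P_v-\wt P_v=\sigma_v\alpha_v^2(1-t)+O((1-t)^2).
\]
The series $\Theta_v$ is a sum of $|A_v|$ monomials divided by $(1-t^{a_v})(1-t^{\alpha_v})$. So the limit for $B_v$ is $|H|\alpha_v\sigma_v/a_v$.

Let $v=o$. As $\nu_o$ maps $\D=L'$ onto $\Lambda_o$, we have $\Lambda_o/K=\Z\lambda$. The series $R$ and $B_o$ descend to this group, and the required limit is the value of $R$ at $\xi=0$. The elements of $\Lambda_o/K$ are uniquely $\sum_ir_i+\omega$, where $r_i\in\Lambda_i$, $0\le r_i<b_i$, and $\omega\in\Phi_o/K$.

In the cyclic case $|\omega|$ runs over $\Z$, and $\prod_i b_i=\alpha_o/d_o^2$. By Lemma \ref{l:local} and \eqref{e:ratio},
\[
R=\frac{\prod V_i-\prod\wt V_i}{(1-z)^2}\ \longrightarrow\ d_o^2\,\sigma_o\prod_ib_i=\alpha_o\sigma_o .
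\]
In the Klein case $|\omega|$ runs over $2\Z$, while $d_o=4$ and $\prod_i b_i=\alpha_o/8$. Let $\wt V_i^-$ be obtained from $\wt V_i$ by replacing $\wt u_{i,r}(z)$ with $\wt u_{i,r}(-z)$. Then
\[
R=\frac{\prod V_i-\prod\wt V_i}{2(1-z)^2}+\frac{\prod V_i-\prod\wt V_i^-}{2(1+z)^2}\ \longrightarrow\ \alpha_o\sigma_o-\varepsilon . \qedhere
\]
\end{proof}

\subsection{Additivity for branched abelian covers}

\begin{theorem}\label{t:add}
Consider an abelian cover as in \S2.3. Assume that $U_v$ has no negative coefficient whenever $n_v>1$. Then for every $x\in L'$,
\[
\s_{c^*x}(\Gamma)=\sum_{\chi\in\widehat A}\s_{x+l'_\chi}(G).
\]
\end{theorem}

\begin{proof}
A Laurent polynomial $u$ with non-negative integer coefficients and $u(1)=1$ is a monomial. Hence $u_i(z)^{n_i}=u_i(z^{n_i})$ for every $i$ in Lemma \ref{l:local}. By induction from the leaves, $\wt P_v=P_v$ for all $v\ne o$, and then $R=0$. So every $B_v$ in Lemma \ref{l:comp} vanishes.
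\end{proof}

\section{The defect and semigroups}

\subsection{The semigroup of a branch}\label{ss:semi}

Let $S_v\subset\Lambda_v$ be the monoid generated by the $g_w$ for the arrowheads of $G_v$ and the $f_s$ for its childless vertices.

In the situation of Lemma \ref{l:uac}, such an $f_s\in\Lambda_v=\Z$ is the product of the numbers $\alpha_{\bar j}/a_j$ over the vertices $j\ne v$ of the path from $v$ to $s$. If $\bar v$ is a node, this is the weight $\ell'_{\bar vs}$ of \cite{NW1}. Thus $a_v\in S_v$ is the semigroup condition for the branch $G_v$ at $\bar v$.

For a general cover, (MC) implies $\mu_v\in S_v$ for every vertex $v$ whose parent $u$ is a node, provided that arrowheads sit only on ends. Indeed, the cycle $y=\sum m_sE_s^*-E_u^*$ of (MC) has $y_v=(y,E_u)=1$. So $\mu_v=\nu_v(y)=\sum m_sf_s$ by \eqref{e:int}.

The next lemma is a version of the familiar description of Alexander polynomials by semigroups of end curves; see \cite{NW2}, and \cite{AMO} for related results.

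\begin{lemma}\label{l:S}
Assume that $\mu_i\in S_i$ for each $i$ in $G_v\setminus v$ which has a sibling. Then $P_v=\sum_{\nu\in S_v}t^\nu$.
\end{lemma}

\begin{proof}
This is clear if $v$ has no children. If $v$ has one child $i$, then $\Lambda_v=\Lambda_i$, $P_v=P_i$ and $S_v=S_i$.

Otherwise, by induction, $W_i$ is the indicator series of the Ap\'ery set $T_i=S_i\setminus(\mu_i+S_i)$. This set has exactly one element in each coset of $\Z\mu_i$. Now $S_v=\sum_iT_i+\Z_{\ge0}f_v$, and by \eqref{e:amalg} the representation of each element is unique.
\end{proof}

If $\wt P_v=\sum_{j\in S_v}t^j$ for the UAC, then \eqref{e:iota} becomes
\begin{equation}\label{e:count}
\iota_v=\#\{(j,j'):\ j\in S_v,\ j'\notin S_v,\ j<j',\ j\equiv j'\ (\mathrm{mod}\ b_v)\}.
\end{equation}
This number vanishes if and only if $b_v\in S_v$.

\subsection{Proofs of Theorems \ref{t:semi} and \ref{t:swic}}

\begin{proof}[Proof of Theorem \ref{t:semi}]
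By Lemma \ref{l:S}, $P_v$ is the indicator series of $S_v$ for every $v\ne o$. Suppose that $n_v>1$. Then $\bar v$ is a node by Lemma \ref{l:tree}(b). Moreover $e_v=1$, except for the three special children of $o$ in the Klein case. If $e_v=1$, then $b_v=a_v\in S_v$, and $U_v$ has no negative coefficient. So (a) follows from Theorem \ref{t:add}.

In case (b), the induction in the proof of Theorem \ref{t:add} still gives $\wt P_v=P_v$ for all $v\ne o$. By \eqref{e:count}, only the children $i\le3$ of $o$ contribute to the sum in Theorem \ref{t:main}. The contribution of $i$ is $\alpha_o\iota_i/(8b_i)$.

For $i\le3$ we have $S_i+2b_i\subset S_i$. Hence
\[
\wt u_{i,r}(z)=(1-z)\frac{z^m+z^{m'}}{1-z^2}=\frac{z^m+z^{m'}}{1+z}
\]
for some $m,m'$ of different parity. It follows that
\[
\wt u_{i,r}(-1)^2=(m-m')^2,\qquad \Var\wt u_{i,r}=\frac{(m-m')^2-1}{4}.
\]
By \eqref{e:var}, $\sum_r\wt u_{i,r}(-1)^2=b_i+8\iota_i$. For $i>3$ the $\wt u_{i,r}$ are monomials, so $\sum_r\wt u_{i,r}(-1)^4=a_i$. Therefore
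\[
\varepsilon=\frac18\Big(\prod_{i\le3}(b_i+8\iota_i)-b_1b_2b_3\Big)\prod_{i>3}a_i .
\]
The terms of $\varepsilon$ which are linear in the $\iota_i$ cancel the three contributions above. This proves (b).

For the last assertion, $p_g(Y)=\sum_hh^1(\mathcal O(-r_h))=\sum_h\s_h(M)$ by \eqref{e:BN}. Thus $p_g(Y)-\s_0(\Sigma)=\dd(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:swic}]
If $X$ is rational, blow up until the components of the branch curve meet distinct ends. They are then end curves. So in both cases $G$ satisfies (MC), and the arrowheads are end curves on distinct ends.

Suppose that $n_v>1$. By Lemma \ref{l:tree}(b), $e_v=1$ and $\bar v$ is a node. By \S\ref{ss:semi}, $\phi_v=\mu_v\in S_v$ and $P_v$ is the indicator series of $S_v$. Theorem \ref{t:add} gives $\s_0(\Gamma)=\sum_\chi\s_{l'_\chi}(G)$.

The singularities of $\overline Y$ are rational. Hence $p_g(Y)=\sum_\chi h^1(\mathcal L_\chi)$, where the $\mathcal L_\chi$ are the eigensheaves of the direct image of $\mathcal O_{\overline Y}$ on $\wt X$. Locally $\mathcal L_\chi$ is generated by the fractional monomial with divisor $y_\chi$, so $\mathcal L_\chi^{|A|}\cong\mathcal O(-|A|y_\chi)$. As each $E_w$ is an end curve, $\mathcal L_\chi$ is the natural line bundle $\mathcal O(-l'_\chi)$. Here
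\[
l'_\chi=\sum_{v\in\V}y_{\chi,v}E_v-\sum_wy_{\chi,w}E^*_{\bar w}
\]
has all coefficients $<1$. By \eqref{e:BN}, $h^1(\mathcal L_\chi)=\s_{l'_\chi}(G)$. Therefore $p_g(Y)=\s_0(\Gamma)$.

Finally, a cover of Klein type has $(\Z/2)^2$ as a quotient of its Galois group, and $z^n+f(x,y)=0$ is a cyclic cover of $(\mathbb C^2,0)$.
\end{proof}

\section{Examples and applications}

\subsection{Covers which are not of Klein type}

\begin{example}
We recover the main theorem of \cite{BoN}. Root the graph of $S^3_{-p/q}(K_1\#\cdots\#K_\nu)$ at its central vertex. The class of the corresponding dual cycle generates $H$, so $A_o=H$ and $d_o=1$.

Hence any $v$ with $n_v>1$ lies in the embedded resolution graph of some $K_j$, strictly below its $(-1)$--vertex. Blow up a generic point of that $(-1)$--curve. The result is a rational graph with the same branches, so (MC) and Lemma \ref{l:S} show that $U_v$ has no negative coefficient. Theorem \ref{t:add} gives CAP. This argument does not use the SWIC for suspensions.
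\end{example}

\begin{example}
Suppose that $G$ has two nodes and the UAC is a $\QHS$, not of Klein type. If the root has valency at most two, then its neighbours also have irreducible preimages. So we may take a node as root. Let $v$ be its child in the direction of the other node. All other $i$ with $n_i>1$ head strings, for which $\iota_i=0$, and $\wt P_v$ is the indicator series of $S_v$. Thus
\[
\dd(M)=\frac{\alpha_o}{a_v}\Big(1-\frac1{n_v}\Big)\iota_v\ \ge0,
\]
with $\iota_v$ as in \eqref{e:count}. \emph{CAP holds if and only if $n_v=1$ or $a_v\in S_v$.}

This explains the two graphs of \cite[\S5]{BoN} which are not of surgery type in $S^3$. Both have $n_v=2$.

For the first, the numbers $a_i$ at the root are $3,2,8$, with $a_v=3$ and $S_v=\langle2,5\rangle$. The only pair in \eqref{e:count} is $(0,3)$. So $\dd(M)=16\cdot\frac12=8$, in agreement with the values $29$ and $21$ found there.

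For the second, they are $47,2,32$, with $a_v=47\in\langle2,11\rangle=S_v$. So CAP holds.
\end{example}

\begin{example}
The defect can be negative even for cyclic $H$. Join a $(-2)$--vertex $o$ to two $(-3)$--vertices and to a $(-14)$--vertex $v$. Join $v$ to the middle vertices of two strings $(-2,-1,-3)$.

Then $|H|=15$, and the UAC is a $\QHS$ by Remark \ref{r:conv}. We have $a_v=b_v=2$, $n_v=3$ and
\[
\wt P_v=\frac{(1-t+t^2)^2}{1-t}=1-t+2t^2+t^4+t^5+\cdots .
\]
Hence $\iota_v=-4$ and $\dd(M)=9\cdot\frac23\cdot(-4)=-24$.
\end{example}

\subsection{Covers of Klein type}

\begin{example}\label{x:klein}
Let $m\ge4$ and $m\not\equiv2\pmod3$. Join a $(-m)$--vertex $o$ to a $(-2)$--vertex and to the ends of the long arms of two copies of $E_7$. Then $|H|=8m-28$. By Remark \ref{r:conv}, the UAC is a $\QHS$, and it is of Klein type.

We have $a_1=a_2=a_3=2$, $S_1=S_2=\langle2,3\rangle$ and $S_3=\Z_{\ge0}$. So $(\iota_1,\iota_2,\iota_3)=(1,1,0)$, and Theorem \ref{t:semi} gives
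\[
\dd(M)=-8 .
\]

For $m=7$, the fundamental cycle $Z$ has coefficient $1$ on $o$ and on the $(-2)$--vertex. On each $E_7$ it is twice the dual cycle of the attaching vertex. Then $(Z,Z)=-7$ and $(Z,k_G)=5$, so the graph is rational by Artin's criterion. \emph{Thus CAP can fail for the link of a rational singularity, and the SWIC can fail for its UAC.}

For $m=4$, $G$ is the graph of the double plane $w^2=F_1F_2F_3$, where
\[
F_1=y_1^3+y_2^5,\qquad F_2=y_2^3+y_1^5,\qquad F_3=y_1+y_2 .
\]
Its UAC is the complete intersection of splice type
\[
Y=\{x_1^2=F_1,\ \ x_2^2=F_2,\ \ x_3^2=F_3\}\subset\mathbb C^5 .
\]
Here both sides can be checked independently of our theorems.

The geometric genus of $Y$ is the sum of those of the seven double planes branched along the products of the $F_i$. Their canonical resolutions give $0$ for each $F_i$, $1$ for $F_1F_3$ and $F_2F_3$, and $3$ for $F_1F_2$ and $F_1F_2F_3$. So $p_g(Y)=8$.

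The minimal graph of $Y$ is a $(-10)$--vertex joined to the short arms of four copies of $E_6$. We apply the formulae recalled in \cite[\S3]{BrN}. The Reidemeister--Turaev torsion, the Casson--Walker invariant and the term $-(k_\Gamma^2+\#\V(\Gamma))/8$ contribute, in this order,
\[
\s_0(\Sigma)=\tfrac{953}{72}+\tfrac{17}{9}+\tfrac78=16 .
\]

Hence the theorem of \cite{NO1} on splice type singularities does not extend from integral to rational homology sphere links. Since $Y$ is also an abelian cover of $(\mathbb C^2,0)$, the Klein type cannot be allowed in Theorem \ref{t:swic}.
\end{example}

\end{document}
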